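\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\boldsymbol X}
\newcommand{\Y}{\boldsymbol Y}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\Th}{\boldsymbol\Theta}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\nus}{\boldsymbol\nu^*}
\newcommand{\nun}{\boldsymbol\nu^*_n}
\newcommand{\nub}{\overline{\boldsymbol\nu}}
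\newcommand{\slid}{\widehat{\boldsymbol\mu}^*_n}
\newcommand{\disj}{\widehat{\boldsymbol\nu}^*_n}
\newcommand{\exc}{\mathcal E}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcb}{\mathcal B}
\newcommand{\ind}[1]{\mathbbm 1\{#1\}}
\newcommand{\convd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\op}{o_{\pr}(1)}

\begin{document}
\title{Sliding blocks estimators of cluster indices:\\ a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cissokho and Kulik proved that sliding blocks estimators of cluster indices, with an order statistic as the threshold, are asymptotically normal. We give a short proof of their theorem for both of its classes of functionals. It needs no covariances of overlapping blocks and no functional limit theorem. The mixing assumption is relaxed, and the sliding and disjoint blocks estimators are shown to be asymptotically equivalent.
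\end{abstract}

\section{Introduction}
Let $\{\X_j,j\in\Z\}$ be a stationary, regularly varying time series in $\R^d$, and fix a norm $|\cdot|$. Given thresholds $u_n$ and block lengths $r_n$, put $w_n=\pr(|\X_0|>u_n)$ and $k_n=nw_n$. We take $k_n$ to be an integer and work in the Peak over Threshold regime
\begin{equation}\label{R}
u_n,\ r_n,\ k_n\to\infty\;,\qquad r_n/n\to0\;,\qquad r_nw_n\to0\;.\tag{$\mathcal R$}
\end{equation}
A functional $H$ of sequences acts on a block $\X_{i,j}=(\X_i,\dots,\X_j)$ once the block is padded with zeros. The cluster index $\nus(H)$ describes the limit of
\[
\nun(H)=\frac{\E[H(\X_{1,r_n}/u_n)]}{r_nw_n}\;.
\]
For instance, $H(\x)=\ind{\sup_j|\x_j|>1}$ leads to the extremal index, and $H(\x)=\ind{\sum_jx_j>1}$ to the large deviation index.

Let $\widehat u_n$ be the $(k_n+1)$-th largest of $|\X_1|,\dots,|\X_n|$. With $q_n=n-r_n+1$ and $m_n=\lfloor n/r_n\rfloor$, the sliding and the disjoint blocks estimators are
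\[
\slid(H)=\frac1{r_nk_n}\sum_{i=0}^{q_n-1}H(\X_{i+1,i+r_n}/\widehat u_n)\;,\qquad
\disj(H)=\frac1{k_n}\sum_{j=0}^{m_n-1}H(\X_{jr_n+1,(j+1)r_n}/\widehat u_n)\;.
\]
The theory for disjoint blocks is due to Drees and Rootz\'en \cite{DR}; see also \cite[Chapter 10]{KS}. Drees and Neblung \cite{DN} showed that sliding does not increase the limiting variance. Cissokho and Kulik \cite[Theorem 4.3]{CK} proved the central limit theorem for $\slid(H)$ and found the two variances to be equal. Chen and Kulik \cite{ChK} later expanded the difference between the two statistics, for a narrower class of functionals.

Our aim is a short proof of the theorem of Cissokho and Kulik, restated below as Theorem~\ref{thm:main}. It rests on three observations.
\begin{itemize}
\item Suppose that $H$ ignores small coordinates. Then $H$ is additive across a cut unless the cut separates two large values, which is rare. So the sliding sum equals a sum over separated blocks, plus a telescoping sum, plus a small remainder.
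\item One second moment bound allows us to approximate a general $H$ by such functionals. The same approximation works whether or not $H$ vanishes around zero.
\item By monotonicity, the estimator is squeezed between its values at deterministic thresholds within $O(k_n^{-1/2})$ of $u_n$, in relative terms. The same bound handles these thresholds, so tightness of a process is never needed.
\end{itemize}
Apart from basic properties of the tail process, we use only Lindeberg's theorem, the standard approximation theorem for weak convergence, and the decoupling inequality for $\beta$-mixing sequences. No lemma of \cite{CK} and no limit theorem for disjoint blocks or tail empirical processes is assumed.

Section~\ref{sec:prel} sets up the notation. Section~\ref{sec:cluster} states what we need about the cluster measure, and Section~\ref{sec:clt} states the theorem. Section~\ref{sec:comments} compares the argument with earlier work and credits its ingredients. The proofs are in Section~\ref{sec:proofs}. References to \cite{CK} are to its arXiv version of May 2020.

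\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
For a sequence $\x$ in $\R^d$ write $\x^*_{i,j}=\sup_{i\le t\le j}|\x_t|$ and $\x^*=\x^*_{-\infty,\infty}$. The space $\ell_0$ of sequences tending to zero carries the norm $\x^*$, and $\ell_1$ carries the norm $\sum_j|\x_j|$. A \emph{functional} is a Borel map $\ell_0\to\R$. For a functional $F$ and $s,\epsilon>0$ put
\[
F_s(\x)=F(\x/s)\;,\qquad \exc(\x)=\sum_{j\in\Z}\ind{|\x_j|>1}\;,\qquad
T_\epsilon\x=\{\x_j\ind{|\x_j|>\epsilon},j\in\Z\}\;.
\]
Sets are identified with their indicators. From now on we drop the index $n$ from $u_n$, $r_n$, $w_n$, $k_n$, $q_n$ and $m_n$.

\subsection{Tail process and cluster measure}
Let $\alpha>0$ be the tail index. The tail process $\Y$ is defined by requiring that, for each $h$, the law of $\X_{-h,h}/x$ given $|\X_0|>x$ converge weakly to that of $\Y_{-h,h}$ as $x\to\infty$. The variable $|\Y_0|$ is Pareto with index $\alpha$ and is independent of $\Th=\Y/|\Y_0|$; see \cite{BS}. In particular, no $|\Y_j|$ has an atom in $(0,\infty)$.

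Our assumptions will ensure that $\Y\in\ell_0$ almost surely. Let $I(\x)$ be the first index at which $|\x_j|$ is maximal. The cluster measure is
\[
\nus(F)=\int_0^\infty\E[F(z\Th)\ind{I(\Th)=0}]\,\alpha z^{-\alpha-1}\,{\rm d}z\;.
\]
It satisfies $\nus(F_s)=s^{-\alpha}\nus(F)$. If $F$ is bounded, shift-invariant and zero on $\{\x^*\le\epsilon\}$, then
\begin{equation}\label{eq:anchor}
\nus(F)=\epsilon^{-\alpha}\E[F(\epsilon\Y)\ind{I(\Y)=0}]
=\epsilon^{-\alpha}\E[F(\epsilon\Y)\ind{\Y^*_{-\infty,-1}\le1}]\;.
\end{equation}
The first equality is a change of variables and fixes the normalization used in \cite{CK}. The second is a standard consequence of the time change formula; see \cite[proof of Proposition 3.6]{PS}.

\subsection{Classes of functions}
The theorem concerns two classes of shift-invariant functionals.
\begin{itemize}
\item $H\in\mca$ if $H$ is bounded, vanishes on $\{\x^*\le\epsilon\}$ for some $\epsilon>0$, and is continuous at $\nus$-almost every point of $\ell_0$.
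\item $H\in\mcb$ if $H=\ind{K>1}$, where $K:\ell_1\to\R$ is shift-invariant and Lipschitz, with $K(\zero)=0$. We set $H=0$ outside $\ell_1$; this set will turn out to be $\nus$-null.
\end{itemize}
In \cite{CK}, members of $\mca$ are either Lipschitz or almost surely continuous with respect to the tail process, and the latter property is applied at $\epsilon\Y$. Either alternative gives our condition, by \eqref{eq:anchor} in the second case. Section~\ref{sec:continuity} shows that the rescaling by $\epsilon$ cannot be omitted. On $\mcb$ we impose no continuity condition on $H$.

\section{Convergence of cluster measure}\label{sec:cluster}
\subsection{Anticlustering condition}
Put
\[
\rho_n(h,\epsilon)=\frac1w\sum_{t=h}^{r}\pr(|\X_0|>\epsilon u,\,|\X_t|>\epsilon u)\;.
\]
The anticlustering condition of \cite[Definition 4.1]{CK} is equivalent to
\begin{equation}\label{S}
\lim_{h\to\infty}\limsup_{n\to\infty}\rho_n(h,\epsilon)=0\quad\text{for all }\epsilon>0\;.\tag{$\mathcal S$}
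\end{equation}
For $\epsilon\le1$ and large $h$, Fatou's lemma gives $\sum_{|t|\ge h}\pr(|\Y_t|>\epsilon)\le2\limsup_n\rho_n(h,\epsilon)<\infty$. Hence $\Y\in\ell_0$ almost surely, by the Borel--Cantelli lemma.

\subsection{Elementary functionals}
\begin{definition}
A bounded shift-invariant functional $G$ is \emph{elementary}, with level $\epsilon>0$, if $G(\zero)=0$, $G=G\circ T_\epsilon$, and there is a finite set $C\subset(0,\infty)$ such that $G$ is continuous at every $\x$ with $|\x_j|\notin C$ for all $j$.
\end{definition}
A level can always be lowered, so elementary functionals form an algebra. The next result is a special case of the known convergence of $\nun$; see \cite{BPS} and \cite[Chapter 6]{KS}. We include its proof.

\begin{proposition}\label{prop:conv}
Under \eqref{R} and \eqref{S}, $\nun(G)\to\nus(G)$ for every elementary $G$.
\end{proposition}

For $F\ge0$ define
\[
\nub(F)=\max\Big\{\nus(F),\ \limsup_{n\to\infty}\nun(F)\Big\}\;.
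\]
Proposition~\ref{prop:conv} and monotone convergence show that
\begin{equation}\label{eq:fatou}
\nub(F)=\limsup_{n\to\infty}\nun(F)
\end{equation}
whenever $F$ is an increasing limit of non-negative elementary functionals.

\subsection{Approximation by elementary functionals}
Call a shift-invariant $F$ \emph{approximable} if $\nub((F-G_p)^2)\to0$ for some sequence of elementary functionals $G_p$. By Minkowski's inequality, approximable functionals form a vector space. For the class $\mcb$ we need, as in \cite{CK}, that small jumps be negligible:
\begin{equation}\label{AN}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\nun\Big(\Big\{\x:\sum_j|\x_j|\ind{|\x_j|\le\epsilon}>\eta\Big\}\Big)=0\quad\text{for all }\eta>0\;.\tag{ANSJB}
\end{equation}

\begin{proposition}\label{prop:approx}
Assume \eqref{R} and \eqref{S}.
\begin{enumerate}
\item[(i)] For each $s>0$, $\nub(\exc_s^2\ind{\exc_s>M})\to0$ as $M\to\infty$. In particular, $\exc$ is approximable.
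\item[(ii)] Let $H\in\mca$, or let $H\in\mcb$ and assume \eqref{AN}. If $0\le H\le1$ and $\nun(H)\to\nus(H)<\infty$, then $H$ is approximable.
\end{enumerate}
\end{proposition}

\section{Central limit theorem for blocks estimators}\label{sec:clt}
\subsection{Sliding blocks statistics}
For a shift-invariant $F$ and integers $a\le b$, abbreviate $F(a,b]=F(\X_{a+1,b}/u)$, with $F(a,a]=F(\zero)$. Put
\[
S_n(F)=\frac1{rk}\sum_{i=0}^{q-1}F(i,i+r]\;,\qquad \F_n(F)=\sqrt k\,\{S_n(F)-\E[S_n(F)]\}\;.
\]
Then $\E[S_n(F)]=(q/n)\nun(F)$, and $\slid(H)=S_n(H_{\zeta_n})$ with $\zeta_n=\widehat u_n/u$.

\subsection{Weak dependence assumption}
Let $\beta_h$ be the total variation distance between the joint law of $(\X_{-\infty,0},\X_{h,\infty})$ and the product of its two marginals. We assume that there are positive integers $\ell=\ell_n$ with
\begin{equation}\label{B}
\ell/r\to0\;,\qquad (n/r)\beta_\ell\to0\;.\tag{$\beta$}
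\end{equation}

\begin{remark}\label{rem:mixing}
Condition $\beta(r_n)$ of \cite{CK} implies \eqref{B}. Its first part states that $\beta_j=O(j^{-\nu})$ and $a_n:=n/r^{1+\nu}\to0$ for some $\nu>1$. Taking $\ell=\lceil ra_n^{1/(2\nu)}\rceil$ gives $\ell=o(r)$ and $(n/r)\beta_\ell=O(a_n^{1/2})$. Its second part, $r^{\nu-\delta}w\to\infty$, will not be needed.
\end{remark}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Assume \eqref{R}, \eqref{S} and \eqref{B}. Let $H\in\mca$, or let $H\in\mcb$ and assume \eqref{AN}. Suppose that, for some $0<s_0<1<t_0<\infty$, the family $\{H_s:s\in[s_0,t_0]\}$ is linearly ordered and
\begin{equation}\label{eq:bias}
\sqrt k\sup_{s\in[s_0,t_0]}|\nun(F_s)-\nus(F_s)|\to0\qquad\text{for }F=H\text{ and }F=\exc\;.
\end{equation}
Then
\begin{equation}\label{eq:main}
\sqrt k\,\{\slid(H)-\nus(H)\}=\F_n(H-\nus(H)\exc)+\op
\convd N\big(0,\nus(\{H-\nus(H)\exc\}^2)\big)\;.
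\end{equation}
\end{theorem}
The pseudo-estimator in the bias conditions of \cite{CK} has mean $\nun(F_s)$, so those conditions are exactly \eqref{eq:bias}. In view of Remark~\ref{rem:mixing}, Theorem~\ref{thm:main} contains \cite[Theorem 4.3]{CK}. The proof also explains why the two limiting variances coincide.

\begin{corollary}\label{cor:equiv}
Under the assumptions of Theorem~\ref{thm:main}, $\sqrt k\,\{\slid(H)-\disj(H)\}\to0$ in probability.
\end{corollary}

\subsection{Examples}
\begin{example}[Extremal index]
Let $H(\x)=\ind{\x^*>1}$ and $\vartheta=\nus(H)$. Since $H^2=H$, $H\exc=\exc$ and $\nus(\exc)=1$, the limiting variance is $\vartheta^2\nus(\exc^2)-\vartheta$.
\end{example}

\begin{example}[Cluster sizes]
The rescalings of $\ind{\exc=j}$, $j\ge1$, are not linearly ordered, but those of $\ind{\exc\ge j}$ and $\ind{\exc\ge j+1}$ are. The expansion in \eqref{eq:main} is linear in $H$. So if the last two functionals satisfy the assumptions, Proposition~\ref{prop:clt} below gives \eqref{eq:main} for their difference.
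\end{example}

\section{Comments}\label{sec:comments}
\subsection{The continuity assumption}\label{sec:continuity}
If $H\in\mca$ vanishes on $\{\x^*\le1\}$, one may take $\epsilon=1$, and almost sure continuity at $\Y$ suffices. For other $H$ it does not, because $\Y$ never visits $\{\x^*\le1\}$.

To see this, take i.i.d.\ variables with $\pr(X_0>x)=1/x$ for $x\ge1$, and $r=k=\lfloor n^{1/4}\rfloor$. Let $H'(\x)=\frac12\ind{\x^*>1/3}+\frac12\ind{\x^*>1}$. Let $H(\x)=\ind{\x^*>1/2}$ if $\x$ has at most one non-zero coordinate, and $H(\x)=H'(\x)$ otherwise. Then $H$ is continuous on $\{\x^*>1\}$. It satisfies all the other assumptions, since $\nus(H)=\nus(H')=2$ and the bias is $O(rw)$. We have $\slid(H)=\slid(H')$, so the limiting variance is $\nus((H'-2\exc)^2)=3/2$. However, $\nus((H-2\exc)^2)=2$. Thus the theorem of \cite{CK} has to be read as in Section~\ref{sec:prel}, which is how it is used in its original proof.

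\subsection{Existing results}
\paragraph{Earlier proofs.} The proof in \cite{CK} computes covariances of overlapping blocks separately for $\mca$, $\mcb$ and $\exc$. It then introduces a second layer of large and small blocks, proves asymptotic equicontinuity through random entropy, imports the convergence of the tail empirical process from \cite{KSW}, and concludes by Vervaat's lemma. None of these steps is needed here. The abstract theorems of \cite{DN} take convergence of the covariances as a hypothesis. The results of \cite{BW}, which allow sum-type functionals, concern disjoint blocks with a different threshold and use empirical process theory.

The closest work is \cite{ChK}. There the difference between the sliding and the disjoint statistics is traced to failures of additivity, called internal and boundary clusters, and its exact order is found. The expansion requires a weighted strengthening of \eqref{S} for small blocks and finite-range dependence for large blocks. It is restricted to functionals determined by the stretch between the first and the last exceedance, which excludes sum-type members of $\mcb$. To reach a central limit theorem that way, one still needs the one for disjoint blocks. We need only a crude bound on the failure of additivity, and \eqref{S} provides it in one line.

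\paragraph{Borrowed ideas.} Removing a telescoping sum goes back to Gordin \cite{Go}. Trimming blocks is Bernstein's method, as used in \cite{DR}. The decomposition by the first exceedance and the use of $T_\epsilon$ together with \eqref{AN} are taken from \cite{BS,KS,CK}. That \eqref{S} controls the Lindeberg condition for exceedance counts is known from \cite{KSW}. Approximation of a semicontinuous function by infimal convolution is classical. Our treatment of the random threshold adapts Ghosh's proof \cite{Gh} of the weak Bahadur representation; see \cite{DK} for another comparison of random and deterministic thresholds.

\subsection{Scope}
We do not reprove the weak convergence of the process $s\mapsto\F_n(H_s)$, which is an intermediate result of \cite{CK}. Nor do we obtain a rate in Corollary~\ref{cor:equiv}; for rates, see \cite{ChK}.

\section{Proofs}\label{sec:proofs}
\subsection{A consequence of the mixing assumption}
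Suppose that $\xi_j$ is a function of $\X_{a_j,b_j}$, $1\le j\le p$, and that $a_{j+1}-b_j\ge h$. Then the law of $(\xi_1,\dots,\xi_p)$ is within $(p-1)\beta_h$, in total variation, of the product of its marginals \cite{Eb}. We call this \emph{decoupling}. Note that $m\beta_r\le m\beta_\ell\to0$ by \eqref{B}, that $q\le mr\le n$, and that $mrw/k\to1$.

\begin{lemma}\label{lem:small}
Let $\xi_j$ be a square integrable function of $\X_{jr+1,(j+2)r}$, $0\le j<m$. For $\eta>0$,
\[
\pr\Big(\Big|\sum_{j<m}(\xi_j-\E[\xi_j])\Big|>\eta\sqrt k\Big)\le\frac9{\eta^2}\max_{j}\frac{\E[\xi_j^2]}{rw}+m\beta_r\;.
\]
Consequently, for a shift-invariant $F$ with $\nun(F^2)<\infty$,
\begin{equation}\label{eq:small}
\pr(|\F_n(F)|>\eta)\le9\eta^{-2}\nun(F^2)+m\beta_r\;.
\end{equation}
\end{lemma}
\begin{proof}
Split the sum according to $j$ modulo $3$. Within each class, decouple and apply Chebyshev's inequality at level $\eta\sqrt k/3$. Add the three bounds and use $m/k\le1/(rw)$. For \eqref{eq:small}, take $\xi_j=r^{-1}\sum_{i=jr}^{jr+r-1}F(i,i+r]\ind{i<q}$. By Jensen's inequality, $\E[\xi_j^2]\le rw\,\nun(F^2)$.
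\end{proof}

\subsection{Convergence of cluster measure}
\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $|G|\le1$ have level $\epsilon$, and put $g(\x)=G(\x)\ind{\x^*_{-\infty,-1}\le\epsilon<|\x_0|}$. Decompose according to the first exceedance of $\epsilon u$ and use stationarity:
\[
\nun(G)=\frac1r\sum_{j=1}^r\frac{\E[g(\X_{1-j,r-j}/u)]}{w}\;.
\]
The terms of the sum are bounded by $\pr(|\X_0|>\epsilon u)/w=O(1)$. Fix $h$ and let $h<j\le r-h$. Since $G=G\circ T_\epsilon$, we have $g(\X_{1-j,r-j}/u)=g(\X_{-h,h}/u)$ unless $|\X_0|$ and some $|\X_t|$ with $h<|t|\le r$ both exceed $\epsilon u$. So the $j$-th term is within $4\rho_n(h,\epsilon)$ of $w^{-1}\E[g(\X_{-h,h}/u)]$. The latter converges to $\epsilon^{-\alpha}\E[g(\epsilon\Y_{-h,h})]$ by the continuous mapping theorem, as the $|\Y_t|$ have no positive atoms. Hence
\[
\limsup_{n\to\infty}\big|\nun(G)-\epsilon^{-\alpha}\E[g(\epsilon\Y_{-h,h})]\big|\le4\limsup_{n\to\infty}\rho_n(h,\epsilon)\;.
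\]
As $\Y\in\ell_0$, almost surely $g(\epsilon\Y_{-h,h})=g(\epsilon\Y)$ for large $h$. Let $h\to\infty$ and use \eqref{S} and \eqref{eq:anchor}.
\end{proof}

\subsection{Approximation by elementary functionals}
\begin{proof}[Proof of Proposition~\ref{prop:approx}]
(i) Among $N>4h$ distinct integers, at least $N(N-2h)\ge N^2/2$ ordered pairs are at distance $h$ or more. The expected number of such pairs of exceedances of $su$ in $\X_{1,r}$ is at most $2rw\rho_n(h,s)$. Therefore
\[
\nun(\exc_s^2\ind{\exc_s>4h})\le4\rho_n(h,s)\;.
\]
The truncations of this functional at heights $1,2,\dots$ are elementary, so \eqref{eq:fatou} and \eqref{S} give the first claim. For the second, approximate $\exc$ by $\min(\exc,p)$.

(ii) Let $(\mathsf E,\|\cdot\|)$ be $\ell_0$ if $H\in\mca$, and $\ell_1$ if $H\in\mcb$. For each integer $p\ge1$ there is $\epsilon_p\in(0,1/p]$ such that
\[
D_p=\{\x\in\ell_0:\|\x-T_{\epsilon_p}\x\|>1/p\}\quad\text{satisfies}\quad\nub(D_p)\le1/p\;.
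\]
Indeed, in the first case $D_p$ is empty. In the second, use \eqref{AN} and \eqref{eq:fatou}. The latter applies because the indicator of $D_p$ is the increasing limit, as $i\to\infty$, of the elementary functionals
\[
\min\Big\{1,\ i\Big(\sum_j|\x_j|\ind{1/i<|\x_j|\le\epsilon_p}-1/p\Big)_+\Big\}\;.
\]
Every $D_p$ contains $\ell_0\setminus\mathsf E$, so $\nus$ is carried by $\mathsf E$. Moreover, $H$ is lower semicontinuous on $\mathsf E$ at $\nus$-almost every point. For $\mca$ this holds by assumption, and for $\mcb$ because $\{K>1\}$ is open in $\ell_1$. Define
\[
G_p(\x)=\inf_{\y\in\mathsf E}\big\{H(\y)+(p\|T_{\epsilon_p}\x-\y\|-1)_+\big\}\;.
\]
This is a shift-invariant Lipschitz function of $T_{\epsilon_p}\x\in\mathsf E$, and $0\le G_p\le H\circ T_{\epsilon_p}\le1$. The map $T_{\epsilon_p}:\ell_0\to\mathsf E$ is continuous wherever no $|\x_j|$ equals $\epsilon_p$. So $G_p$ is elementary.

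The choice $\y=\x$ shows that $G_p\le H$ outside $D_p$. Hence $(H-G_p)^2\le|H-G_p|\le H-G_p+2\cdot\mathbbm 1_{D_p}$. Since $\nun(H-G_p)\to\nus(H-G_p)$ as $n\to\infty$,
\[
\nub((H-G_p)^2)\le\nus(H)-\nus(G_p)+2/p\;.
\]
Finally, $G_p(\x)\ge\inf\{H(\y):\|T_{\epsilon_p}\x-\y\|\le2/p\}$, and $T_{\epsilon_p}\x\to\x$ in $\mathsf E$ for $\x\in\mathsf E$. Lower semicontinuity gives $\liminf_pG_p\ge H$ almost everywhere. By Fatou's lemma, $\liminf_p\nus(G_p)\ge\nus(H)$, which completes the proof.
\end{proof}

\subsection{Sliding blocks at a deterministic threshold}
\begin{proposition}\label{prop:clt}
Assume \eqref{R}, \eqref{S} and \eqref{B}. If $F$ is approximable, then $\nus(F^2)<\infty$ and $\F_n(F)\convd N(0,\nus(F^2))$.
\end{proposition}
\begin{proof}
First let $F=G$ be elementary with level $\epsilon$ and, without loss of generality, $|G|\le1$. Call $t$ \emph{large} if $|\X_t|>\epsilon u$, an event of probability $\pi_n=O(w)$. The value $G(a,b]$ does not change when a stretch without large times is removed from either end of $(a,b]$. Put
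\[
V_j=G(jr,jr+r-\ell]\;,\qquad U_j=\frac1r\sum_{i=0}^{r-1}G(jr,jr+i]\;,
\]
and define $\xi_j$ by
\begin{equation}\label{eq:key}
\frac1r\sum_{i=jr}^{jr+r-1}G(i,i+r]=V_j+(U_{j+1}-U_j)+\xi_j\;.
\end{equation}
The $\xi_j$ are identically distributed, $\xi_j$ is a function of $\X_{jr+1,(j+2)r}$, and
\[
\xi_0=\{G(0,r]-V_0\}+\frac1r\sum_{i=0}^{r-1}\Delta_i\;,\qquad
\Delta_i=G(0,i]+G(i,r+i]-G(0,r]-G(r,r+i]\;.
\]
The term in braces vanishes unless $(r-\ell,r]$ contains a large time, so
\begin{equation}\label{eq:trim}
\pr(V_0\ne G(0,r])\le\ell\pi_n=o(rw)\;.
\end{equation}
The term $\Delta_i$ compares two ways of cutting $(0,r+i]$: after $i$ and after $r$. It vanishes if $(i,r]$ has no large time, and also if $(0,i]\cup(r,r+i]$ has none. Otherwise one of the two cuts separates two large times at distance less than $r$. A given cut separates exactly $t$ pairs of integers at distance $t$. Thus, for every $h$,
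\[
\pr(\Delta_i\ne0)\le2\sum_{t=1}^rt\,\pr(0\text{ and }t\text{ are large})\le h^2\pi_n+2rw\rho_n(h,\epsilon)\;.
\]
By \eqref{S} and $r\to\infty$, this probability is $o(rw)$ uniformly in $i$. Since $|\Delta_i|\le4$, Jensen's inequality and \eqref{eq:trim} yield $\E[\xi_0^2]=o(rw)$.

Sum \eqref{eq:key} over $0\le j<m$. The $U_j$ telescope to at most $2$ in absolute value, and the terms with $q\le i<mr$ contribute at most $1$. Lemma~\ref{lem:small} disposes of the $\xi_j$. Hence
\begin{equation}\label{eq:reduction}
\F_n(G)=\frac1{\sqrt k}\sum_{j<m}(V_j-\E[V_j])+\op\;.
\end{equation}
By decoupling and \eqref{B}, we may take the $V_j$ to be independent. Proposition~\ref{prop:conv} and \eqref{eq:trim} give $\E[V_0^2]/(rw)\to\nus(G^2)$, while $(\E[V_0])^2\le(r\pi_n)^2=o(rw)$. So the variance of the normalized sum tends to $\nus(G^2)$. Its terms are bounded by $2/\sqrt k\to0$, and Lindeberg's theorem gives $\F_n(G)\convd N(0,\nus(G^2))$.

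For a general $F$, take elementary $G_p$ with $\nub((F-G_p)^2)\to0$. Then $\nus(G_p^2)\to\nus(F^2)<\infty$. By \eqref{eq:small}, $\lim_p\limsup_n\pr(|\F_n(F)-\F_n(G_p)|>\eta)=0$ for all $\eta>0$. This permits interchanging the limits in $n$ and $p$ \cite[Theorem 3.2]{Bi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\paragraph{Step 1: monotonicity.} Let $s<t$ in $[s_0,t_0]$ and $\lambda=t/s$. For each $\x$ we have $H(\x/\lambda^j)=0$ for large $j$. If $H_s\ge H_t$, then $H(\x)\ge H(\x/\lambda)\ge H(\x/\lambda^2)\ge\cdots$, so $H\ge0$. Likewise, $H_s\le H_t$ implies $H\le0$. Thus $H$ has constant sign, and after multiplying by a constant we may assume $0\le H\le1$. Now $H_s\le H_t$ forces $H=0$. So in all cases $s\mapsto H_s$ is non-increasing on $[s_0,t_0]$.

Put $\theta=\nus(H)$. Condition \eqref{eq:bias} at $s=1$ gives $\nun(H)\to\theta<\infty$ and, since $\nun(\exc)=1$, also $\nus(\exc)=1$. By Proposition~\ref{prop:approx}, $H$ and $\exc$ are approximable. By Proposition~\ref{prop:clt}, $\F_n(H-\theta\exc)$ has the limit stated in \eqref{eq:main}, and $Z_n:=\F_n(\exc)$ is bounded in probability. It remains to prove the equality in \eqref{eq:main}.

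\paragraph{Step 2: nearby thresholds.} Fix $y\in\R$ and let $s=s_n(y)=(1+y/\sqrt k)^{-1/\alpha}$, which lies in $[s_0,t_0]$ for large $n$. Let $F$ be $H$ or $\exc$. By \eqref{eq:bias} and homogeneity,
\[
\nun(F_s)=(1+y/\sqrt k)\,\nus(F)+o(k^{-1/2})\;.
\]
By monotonicity, $\nun(|F_s-F|)=|\nun(F_s)-\nun(F)|\to0$. It follows that $\nun((F_s-F)^2)\to0$. For $H$ this is immediate. For $\exc$ use Proposition~\ref{prop:approx}(i) and
\[
(\exc_s-\exc)^2\le M|\exc_s-\exc|+\exc_{s_0}^2\ind{\exc_{s_0}>M}\;.
\]
So $\F_n(F_s)=\F_n(F)+\op$ by \eqref{eq:small}. Also $1-q/n\le r/n=rw/k=o(k^{-1/2})$. Consequently,
\[
\sqrt k\,\{S_n(F_s)-\nus(F)\}=\F_n(F)+\nus(F)\,y+\op\;.
\]
Let $N_n(s)=k^{-1}\sum_{t=1}^n\ind{|\X_t|>su}$. Each $t$ belongs to at most $r$ sliding blocks, so $N_n(s)-S_n(\exc_s)\ge0$. This difference has mean $(1-q/n)\nun(\exc_s)=o(k^{-1/2})$. We conclude that, for each fixed $y$,
\begin{align}
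\sqrt k\,\{S_n(H_{s_n(y)})-\theta\}&=\F_n(H)+\theta y+\op\;,\label{eq:locH}\\
\sqrt k\,\{N_n(s_n(y))-1\}&=Z_n+y+\op\;.\label{eq:locN}
\end{align}

\paragraph{Step 3: the random threshold.} Fix $A,\delta>0$ and consider the finite grid of points $y\in\delta\Z$ with $|y|\le A+2\delta$. With probability tending to one, the remainders in \eqref{eq:locH} and \eqref{eq:locN} are smaller than $\delta$ in absolute value at every grid point. Suppose that this happens and that $|Z_n|\le A$. Choose grid points $y_-$ and $y_+$ with
\[
-2\delta\le Z_n+y_-\le-\delta\;,\qquad\delta\le Z_n+y_+\le2\delta\;.
\]
By \eqref{eq:locN}, $N_n(s_n(y_-))<1<N_n(s_n(y_+))$. Now $\zeta_n\le s$ if and only if $N_n(s)\le1$, whether or not there are ties. Hence $s_n(y_+)<\zeta_n\le s_n(y_-)$, and Step 1 gives
\[
S_n(H_{s_n(y_-)})\le\slid(H)\le S_n(H_{s_n(y_+)})\;.
\]
Applying \eqref{eq:locH} on both sides,
\[
\big|\sqrt k\,\{\slid(H)-\theta\}-\F_n(H)+\theta Z_n\big|\le(1+2\theta)\delta\;.
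\]
This inequality fails with probability at most $\pr(|Z_n|>A)+o(1)$. Let $n\to\infty$ and then $A\to\infty$. Since $\delta$ is arbitrary, \eqref{eq:main} follows.\qed

\subsection{Proof of Corollary~\ref{cor:equiv}}
Put $S_n'(F)=k^{-1}\sum_{j<m}F(jr,jr+r]$ and $\F_n'(F)=\sqrt k\,\{S_n'(F)-\E[S_n'(F)]\}$. By Lemma~\ref{lem:small}, \eqref{eq:small} holds for $\F_n'$. By the same lemma and \eqref{eq:trim}, so does \eqref{eq:reduction}. Thus $\F_n'(G)=\F_n(G)+\op$ for elementary $G$, and by approximation also for $H$. Since $\E[S_n'(F)]=(mr/n)\nun(F)$ and $q\le mr\le n$, Step 2 gives \eqref{eq:locH} with $S_n'$ in place of $S_n$. Step 3 then yields the same expansion for $\disj(H)=S_n'(H_{\zeta_n})$ as for $\slid(H)$.\qed

\end{document}
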